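\documentclass[twocolumn,amssymb,nobibnotes,superscriptaddress,aps,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact limit on nonlinear optical gain in matter-wave superradiance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest gain that multiphoton processes of all orders can together produce in a longitudinally pumped Bose-Einstein condensate. The pump may have any intensity, detuning and waveform, and spontaneous emission, depletion and all recoil orders are retained. The gain never exceeds that of an ideal two-photon amplifier with the same product of optical depth $D$ and number $\eta$ of spontaneously scattered photons per atom. A uniform matter-wave seed, for example, grows by at most $I_0^2(\sqrt{D\eta})-I_1^2(\sqrt{D\eta})$. We obtain the corresponding limits for arbitrary optical and atomic seeds, for long pulses and, in linearized quantum theory, for superradiance that starts from vacuum. Each limit is sharp. A previously predicted resonant four-photon enhancement is thereby excluded.
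\end{abstract}

\maketitle

An elongated condensate illuminated by a laser scatters light superradiantly \cite{inouye} and can amplify an injected matter wave \cite{inouye2,kozuma}. The two-photon theory of these effects is well developed, both for a single mode \cite{inouye,moore} and with propagation of the scattered light \cite{zobay,buchmann,lu1}. Much less is known beyond two-photon order. Deng and Hagley \cite{dh} calculated one four-photon term in the small-signal limit and predicted that it can exceed the two-photon gain at modest pump power. Doan {\it et al.} \cite{doan} treated a saturating pump in a Raman amplifier and found that the ratio of gain to spontaneous loss is set by the optical depth, both on and off resonance. Rusconi {\it et al.} \cite{rusconi} recently showed that the optical depth also fixes the scaling of the largest instantaneous emission rate of an ensemble. These results leave open how much amplification a pump pulse can produce once all photon orders and propagation are included.

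In this letter we answer that question exactly. We prove that the ideal transient Raman amplifier, whose solutions are classic \cite{carman,raymer,wasilewski}, bounds the full nonlinear Maxwell-Bloch equations with quantized recoil, and that the bound can be approached arbitrarily closely. The proof uses no expansion in the pump field and no adiabatic elimination. For seeded amplification it uses no expansion in the signal either.

We consider $N$ two-level atoms with line density $n(x)$ on $0<x<L$. The pump, of wavevector ${\bf k}_L$, travels along $-\hat{\bf x}$. The backward field travels along $+\hat{\bf x}$ in one transverse mode, and $t\in[0,T]$ is its retarded time. As in Ref.~\cite{dh}, we make the rotating-wave and slowly-varying-envelope approximations and neglect the axial distance moved by the atoms during the pulse. We also neglect collisional transfer between recoil orders and reabsorption of spontaneous photons. The fields are classical until we turn to vacuum seeding.

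In the picture of Ref.~\cite{dh}, the emission of a backward photon is accompanied by $m=0,1,2,\ldots$ cycles of absorption from the pump and re-emission into it. To treat every $m$ at once, we label each atom by the net number $q$ of photons that it has given to the backward field. The states $|g,q\rangle$ and $|e,q\rangle$ have momenta ${\bf P}+2q\hbar{\bf k}_L$ and ${\bf P}+(2q+1)\hbar{\bf k}_L$. Here ${\bf P}$, which labels a momentum family \cite{aspect}, is the initial momentum plus the recoil accumulated in spontaneous scattering.

Two facts make the problem tractable. (1) Neither the pump nor spontaneous emission changes $q$, so every step that raises $q$ is an emission from the excited state, however that state was reached. (2) Atoms with $q<0$ only store backward photons and return them later. This reshapes the pulse, and transient gain depends on pulse shape, so it is not obvious that storage cannot help. Showing that it cannot is the main step below.

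The atoms at $x$ are described by a positive matrix $\rho({\bf P})$ in the discrete labels, and traces include the integral over ${\bf P}$. Let $\Pi_q$ project on order $q$, and define
\begin{equation}
\sigma=\sum_q|g,q\rangle\langle e,q|,\qquad S=\sum_q|g,q+1\rangle\langle e,q|,\nonumber
\end{equation}
so that $S^\dagger S=\Pi_e$ projects on the excited state. The equations of motion are
\begin{eqnarray}
\partial_t\rho&=&-i[H,\rho]+\chi[a^*S-aS^\dagger,\rho]-\tfrac12\Gamma_0\{\Pi_e,\rho\}\nonumber\\
&&+\,\Gamma_0\big\langle\sigma\rho({\bf P}-\hbar{\bf k}_L+\hbar{\bf k})\sigma^\dagger\big\rangle_{\bf k}\nonumber\\
&&-\,\gamma_B\{1-\Pi_0,\rho\},\label{bloch}\\
\partial_xa&=&\chi n\Tr(S\rho).\label{maxwell}
\end{eqnarray}
Here $\Phi=|a|^2$ is the backward photon flux, $\Gamma_0$ is the natural linewidth, and $\langle\cdot\rangle_{\bf k}$ averages over the directions of spontaneous emission. The coupling $\chi$ fixes the resonant optical depth, $D=4\chi^2N/\Gamma_0$. The phenomenological Bragg width $\gamma_B\geq0$ damps the recoiling orders.

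The Hamiltonian $\hbar H$ contains the kinetic energy, the detuning, the mean-field shifts and the pump coupling $\hbar[\Omega(x,t)\sigma^\dagger+{\rm h.c.}]/2$. We use only that it commutes with every $\Pi_q$. The Rabi frequency $\Omega(x,t)$ is that of the total forward field actually present at $x$. It therefore includes pump depletion and any forward-emitted light, whatever its frequency.

Let $R(t)>0$ be any continuous upper bound on the fluorescence rate per atom across the cloud, and set
\begin{equation}
\Gamma_0\Tr(\Pi_e\rho)\leq R(t),\quad \eta=\int_0^T\!R\,dt,\quad z=\sqrt{D\eta}.\label{eta}
\end{equation}
For a uniform pump and a weak signal, $R$ can be taken to be the ordinary Rayleigh scattering rate. We require that no order $q<0$ be occupied at $t=0$ and that the mean of $q$ be finite. The initial state is otherwise arbitrary.

Equations (\ref{bloch}) and (\ref{maxwell}) give, for the populations $p_q=\Tr(\Pi_q\rho)$ with $q\neq0$ and for the flux,
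\begin{equation}
(\partial_t+2\gamma_B)p_q=j_{q-1}-j_q,\qquad \partial_x\Phi=n\sum_qj_q,\nonumber
\end{equation}
where $j_q=2\chi\,{\rm Re}[a^*\Tr(S\Pi_q\rho)]$. We introduce the densities of forward and backward recoil quanta, $n_\pm=n\sum_{q>0}q\,p_{\pm q}$, and the current $J=n\sum_{q\geq0}j_q$. Summation by parts yields
\begin{equation}
(\partial_t+2\gamma_B)n_+=J,\qquad \partial_x\Phi+(\partial_t+2\gamma_B)n_-=J.\label{balance}
\end{equation}
With $\Pi_>=\sum_{q>0}\Pi_q$ we have $J=2\chi n\,{\rm Re}[a^*\Tr(\Pi_>S\rho)]$. The Cauchy-Schwarz inequality gives $|\Tr(\Pi_>S\rho)|^2\leq\Tr(\Pi_>\rho)\Tr(\Pi_e\rho)$, and $n\Tr(\Pi_>\rho)\leq n_+$. Hence
\begin{equation}
J^2\leq\frac{Dn}{N}\,R\,\Phi\,n_+.\label{cs}
\end{equation}
Equations (\ref{balance}) and (\ref{cs}) hold to all orders in both fields.

We now put $\ell=z/2$ and change variables to
\begin{equation}
\xi=\frac{\ell}{N}\int_0^xn\,dx',\qquad \tau=\frac{\ell}{\eta}\int_0^tR\,dt',\nonumber
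\end{equation}
which range over $[0,\ell]$. Their derivatives satisfy $\xi'\tau'=DnR/4N$. Choose any $\gamma$ with $0\leq\gamma\leq\gamma_B$, and let $\tilde\Phi$, $\tilde n_\pm$ and $\tilde J$ be $e^{2\gamma t}$ times $\Phi/\tau'$, $n_\pm/\xi'$ and $J/(\xi'\tau')$, respectively. Then
\begin{equation}
\partial_\tau\tilde n_+\leq\tilde J,\quad \partial_\xi\tilde\Phi+\partial_\tau\tilde n_-\leq\tilde J,\quad \tilde J\leq2\sqrt{\tilde\Phi\tilde n_+}.\label{ineq}
\end{equation}
All three relations are equalities for the ideal two-photon amplifier, in which $\tilde n_-=0$, $\tilde\Phi=A^2$, $\tilde n_+=C^2$ and
\begin{equation}
\partial_\xi A=C,\qquad \partial_\tau C=A.\label{ideal}
\end{equation}
In terms of modified Bessel functions, its solution is \cite{carman,raymer}
\begin{eqnarray}
A(\xi,\tau)&=&A(0,\tau)+\int_0^\xi I_0(2\sqrt{s\tau})\,C(\xi-s,0)\,ds\nonumber\\
&+&\int_0^\tau\!\sqrt{\xi/s}\,I_1(2\sqrt{\xi s})\,A(0,\tau-s)\,ds,\label{green}
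\end{eqnarray}
and $C$ follows on interchanging the roles of $(A,\xi)$ and $(C,\tau)$. Nonnegative inputs give nonnegative solutions.

To compare Eqs.~(\ref{ineq}) and (\ref{ideal}) we use weights of the kind familiar from the Schur test for positive kernels. Take a positive solution $(A,C)$ of Eq.~(\ref{ideal}), and a solution of the adjoint equations
\begin{equation}
\partial_\xi U=-V,\qquad \partial_\tau V=-U\nonumber
\end{equation}
with nonnegative data $U(\ell,\tau)$ and $V(\xi,\ell)$. The reflection $(\xi,\tau)\to(\ell-\xi,\ell-\tau)$ turns these equations into Eq.~(\ref{ideal}), so $U,V\geq0$ everywhere. The weights $w=U/A$ and $v=V/C$ obey
\begin{equation}
\partial_\xi w=-(w+v)\frac{C}{A},\qquad \partial_\tau v=-(w+v)\frac{A}{C}.\nonumber
\end{equation}
Combining this with Eq.~(\ref{ineq}), we obtain
\begin{eqnarray}
&&\partial_\xi(w\tilde\Phi)+\partial_\tau(v\tilde n_++w\tilde n_-)\nonumber\\
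&&\quad\leq-\frac{w+v}{AC}\Big(C\sqrt{\tilde\Phi}-A\sqrt{\tilde n_+}\Big)^2+\tilde n_-\,\partial_\tau w.\label{local}
\end{eqnarray}

The last term describes photon storage, and it is harmless if $\partial_\tau w\leq0$. This condition need only be checked at the two ends of the cloud. To see why, let $y=-A\,\partial_\tau w=w\,\partial_\tau A-\partial_\tau U$. Since $\partial_\xi\partial_\tau A=A$ and $\partial_\xi\partial_\tau U=U=wA$,
\begin{equation}
\partial_\xi y=(\partial_\xi w)(\partial_\tau A).\label{key}
\end{equation}
The first factor is never positive. The second increases with $\xi$, because its derivative is $A>0$, so it changes sign at most once, from negative to positive. At fixed $\tau$, therefore, $y$ can only rise and then fall, and its minimum lies at $\xi=0$ or $\xi=\ell$. If $A(0,\tau)$ is nondecreasing, $y$ can only fall, and it suffices to check $\xi=\ell$.

When these end conditions hold, we integrate Eq.~(\ref{local}) over the square. Using $\tilde n_-(\xi,0)=0$ and $\tilde n_-(\xi,\ell)\geq0$, we find
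\begin{eqnarray}
&&\int_0^\ell(w\tilde\Phi)_{\xi=\ell}\,d\tau+\int_0^\ell(v\tilde n_+)_{\tau=\ell}\,d\xi\nonumber\\
&&\quad\leq\int_0^\ell(w\tilde\Phi)_{\xi=0}\,d\tau+\int_0^\ell(v\tilde n_+)_{\tau=0}\,d\xi.\label{master}
\end{eqnarray}
This is an equality for $\tilde\Phi=A^2$ and $\tilde n_+=C^2$, because $\partial_\xi(AU)+\partial_\tau(CV)=0$. The same argument works on any smaller rectangle.

We first apply Eq.~(\ref{master}) to a given seed. Let the ideal amplifier have nonnegative inputs with $A^2\geq\tilde\Phi$ at $\xi=0$ and $C^2\geq\tilde n_+$ at $\tau=0$, and let $A(0,\tau)$ be nondecreasing. Strict positivity can be arranged by adding $\epsilon e^{\xi+\tau}$ to $A$ and $C$ and letting $\epsilon\to0$ at the end. The right side of Eq.~(\ref{master}) is at most its ideal value, and so the left side is too. Through the adjoint data we may choose any $v(\xi,\ell)\geq0$ and any nonincreasing $w(\ell,\tau)\geq0$. Taking first $w(\ell,\tau)=0$ and then $v(\xi,\ell)=0$ gives
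\begin{equation}
\tilde n_+\leq C^2,\qquad N_B^{\rm out}\leq\int_0^\ell e^{-2\gamma t}A^2(\ell,\tau)\,d\tau.\label{compare}
\end{equation}
The first relation holds at every position and time. Here $N_B^{\rm in}$ and $N_B^{\rm out}$ denote $\int\Phi\,dt$ at $x=0$ and $x=L$. Likewise $N_+^{\rm in}$ and $N_+^{\rm out}$ will denote $\int n_+dx$ at $t=0$ and $t=T$.

Equation (\ref{compare}) covers every pure matter-wave seed. In the experiments \cite{inouye2,kozuma} the seed is a fixed fraction of the condensate, transferred to $q=1$ by a Bragg pulse. Then $A(0,\tau)=0$ and $C\propto I_0(2\sqrt{\xi\tau})$. With $\gamma=\gamma_B$, integration over $\xi$ gives
\begin{equation}
\frac{N_+^{\rm out}}{N_+^{\rm in}}\leq e^{-2\gamma_BT}\left[I_0^2(z)-I_1^2(z)\right].\label{mw}
\end{equation}
An atom in order $q$ is counted $q$ times in $N_+$, so Eq.~(\ref{mw}) also limits all higher-order momentum transfer.

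Seeds of arbitrary shape require the two-ended form of the argument, because the optimal optical seed decreases with $\tau$. We set $\gamma=0$ and use the leading mode pair of the ideal amplifier \cite{wasilewski}, which can be constructed as follows. Write the inputs as $A(0,\tau)=\varphi(\ell-\tau)$ and $C(\xi,0)=\psi(\ell-\xi)$. By Eq.~(\ref{green}) the outputs are $A(\ell,\cdot)=X\varphi+Y\psi$ and $C(\cdot,\ell)=Y\varphi+X\psi$, where $X$ and $Y$ are real, symmetric and positivity preserving, and
\begin{equation}
(Y\varphi)(s)=\int_0^\ell I_0(2\sqrt{ss'})\,\varphi(s')\,ds'.\label{Y}
\end{equation}
The conservation law $\partial_\xi A^2=\partial_\tau C^2$ holds for all inputs, which implies $X^2-Y^2=1$ and $XY=YX$. The kernel of $Y$ is smooth and strictly positive. By the Perron-Jentzsch theorem its largest eigenvalue $\mu$ is simple, with a smooth eigenfunction $f>0$. It follows that $Xf=\nu f$ with $\nu=\sqrt{1+\mu^2}$.

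Now take $\varphi=\alpha f$ and $\psi=\beta f$, with $\alpha>\sqrt{N_B^{\rm in}}$ and $\beta>\sqrt{N_+^{\rm in}}$. For the adjoint data take $U(\ell,\tau)=f(\tau)$ and $V(\xi,\ell)=0$. By reflection, $U(0,\tau)=\nu f(\ell-\tau)$ and $V(\xi,0)=\mu f(\ell-\xi)$. The weight $w$ is constant at each end of the cloud, so Eq.~(\ref{master}) applies and reads
\begin{equation}
\frac{N_B^{\rm out}}{\nu\alpha+\mu\beta}\leq\frac{\nu}{\alpha}N_B^{\rm in}+\frac{\mu}{\beta}N_+^{\rm in}\leq\nu\alpha+\mu\beta.\nonumber
\end{equation}
The data $U(\ell,\tau)=0$ and $V(\xi,\ell)=f(\xi)$ give the same relation for $N_+^{\rm out}$, with $\mu$ and $\nu$ interchanged. Letting $\alpha$ and $\beta$ decrease to their limits, we arrive at our central result,
\begin{eqnarray}
\sqrt{N_B^{\rm out}}&\leq&\sqrt{1+\mu^2}\,\sqrt{N_B^{\rm in}}+\mu\,\sqrt{N_+^{\rm in}},\nonumber\\
\sqrt{N_+^{\rm out}}&\leq&\mu\,\sqrt{N_B^{\rm in}}+\sqrt{1+\mu^2}\,\sqrt{N_+^{\rm in}}.\label{main}
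\end{eqnarray}
For either kind of seed alone, the gain is at most $1+\mu^2$, a number that depends only on $D\eta$.

For long pulses the Bragg width gives a stronger limit. Consider an optical seed alone and a constant $R$, and put $M(x)=\int\Phi\,dt$ and $K(x)=\int J\,dt$. Equation (\ref{balance}) gives $dM/dx\leq K$ and $2\gamma_B\int n_+dt\leq K$. Equation (\ref{cs}) and the Cauchy-Schwarz inequality then give $K^2\leq(DnR/N)MK/2\gamma_B$. Therefore, for any $T$,
\begin{equation}
\ln\frac{N_B^{\rm out}}{N_B^{\rm in}}\leq\frac{DR}{2\gamma_B}.\label{cw}
\end{equation}
The right side is the usual steady-state two-photon gain exponent.

Superradiance without a seed starts from quantum fluctuations. We treat its early stage in the standard way \cite{raymer,buchmann}, linearizing in the backward field about independent atoms in $q=0$, but we keep all orders in the pump. The field operator enters in vacuum and obeys the linearized Eqs.~(\ref{bloch}) and (\ref{maxwell}), which do not couple $a$ to $a^*$ because the pump conserves $q$. The dipole fluctuations add a source $\hat F$ to Eq.~(\ref{maxwell}), with
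\begin{equation}
\langle\hat F^\dagger(x',t')\hat F(x,t)\rangle=\chi^2n\,\delta(x-x')\langle S^\dagger(t')S(t)\rangle.\nonumber
\end{equation}
The single-atom correlation function is a positive semidefinite kernel whose diagonal is at most $R/\Gamma_0$. Expanding it in eigenfunctions, we see that a slice $d\xi_0$ acts as an incoherent sum of weak optical seeds injected at $\xi_0$. For $\gamma=0$ their total flux obeys $\tilde\Phi\leq d\xi_0$.

Each of these seeds satisfies Eq.~(\ref{ineq}), and by the Cauchy-Schwarz inequality so does their incoherent sum. Equation (\ref{compare}) thus applies on $\xi\geq\xi_0$, with $A^2=I_0^2(2\sqrt{(\xi-\xi_0)\tau})\,d\xi_0$. Adding the slices gives
\begin{eqnarray}
\langle N_B^{\rm out}\rangle&\leq&{\cal N}\equiv\int_0^\ell\!\!\int_0^\ell I_0^2(2\sqrt{\xi\tau})\,d\xi\,d\tau\nonumber\\
&=&\frac{z^2}{2}\left[I_0^2(z)-I_1^2(z)\right]-\frac{z}{2}I_0(z)I_1(z).\label{vac}
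\end{eqnarray}
This is the photon number of transient Raman scattering \cite{raymer}, which we now see is a ceiling for every pump waveform.

The same quantity gives explicit bounds on $\mu$. The power series of $I_0$ shows that $Y$ is positive semidefinite, and $\Tr Y^2={\cal N}$. Hence
\begin{equation}
\frac{\cal N}{\int_0^\ell I_0(2s)\,ds}\leq\mu\leq\sqrt{\cal N}.\nonumber
\end{equation}
The two sides agree asymptotically. They give $\mu^2\simeq z^2/4$ for small $z$ and $\mu^2\simeq e^{2z}/(8\pi z)$ for large $z$.

It remains to show that these limits are sharp. Take a constant pump with detuning $\delta$ and real $\Omega$, atoms with ${\bf P}=0$ and no mean-field shift, and let $\Gamma_0\to0$ at fixed $D\Gamma_0$. The pump series is then summed by diagonalizing $H$ within each order, as in the dressed-state theory of pump-probe spectra \cite{mollow,berman}. With $\omega_R$ the one-photon recoil frequency, define
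\begin{eqnarray*}
&&d_q=\delta-(4q+1)\omega_R,\qquad W_q=d_q\sqrt{1+\Omega^2/d_q^2},\\
&&s_q=\tfrac12(1-d_q/W_q).
\end{eqnarray*}
The dressed states $|q,\pm\rangle$ have frequencies $\varepsilon_{q\pm}=4q^2\omega_R+(\pm W_q-d_q)/2$ and excited fractions $s_q$ and $1-s_q$. The condensate occupies $|0,+\rangle$, so $R=\Gamma_0s_0$ for a weak signal. To first order, the amplitudes $c_\pm^*$ of $|1,\pm\rangle$ and $b_\pm$ of $|-1,\pm\rangle$ obey
\begin{eqnarray}
\partial_tc_\pm&=&(i\omega_\pm-\gamma_B)c_\pm+\chi u_\pm a,\nonumber\\
\partial_tb_\pm&=&-(i\omega'_\pm+\gamma_B)b_\pm-\chi r_\pm a,\nonumber\\
\partial_xa&=&\chi n\sum_\pm(u_\pm c_\pm+r_\pm b_\pm).\label{lin}
\end{eqnarray}
Here $\omega_\pm=\varepsilon_{1\pm}-\varepsilon_{0+}$ and $\omega'_\pm=\varepsilon_{-1\pm}-\varepsilon_{0+}$. The real matrix elements $u_\pm$ of $S$ and $r_\pm$ of $S^\dagger$ satisfy
\begin{eqnarray*}
&&u_+^2=s_0(1-s_1),\qquad u_-^2=s_0s_1,\\
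&&r_+^2=(1-s_0)s_{-1},\qquad r_-^2=(1-s_0)(1-s_{-1}).
\end{eqnarray*}
For $a\propto e^{i\Delta_Lt}$, where $\Delta_L$ is the pump frequency minus the backward frequency, the amplitude gain exponent is
\begin{equation}
\frac{D\Gamma_0}{4}\sum_\pm\left[\frac{u_\pm^2}{\gamma_B+i(\Delta_L-\omega_\pm)}-\frac{r_\pm^2}{\gamma_B+i(\Delta_L+\omega'_\pm)}\right].\label{spectrum}
\end{equation}

The four lines are distinct when $0<\Omega,\omega_R\ll|\delta|$. Tune the seeds to the Bragg line $\Delta_L=\omega_+$, and multiply $\delta$, $\Omega$ and $\omega_R$ by a common factor that tends to infinity. Each of $c_-$ and $b_\pm$ is an integral of the field envelope against an exponential of diverging frequency, and it vanishes by the Riemann-Lebesgue lemma. The operators that generate propagation in $x$ are thus strongly convergent, as well as uniformly bounded on $L^2[0,T]$, so the solutions converge.

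What remains of Eq.~(\ref{lin}) is the ideal amplifier with $\gamma=\gamma_B$ and with $D\eta$ replaced by $(1-s_1)D\eta$. We can make $s_1$ as small as we wish at fixed $D\eta$. Hence Eqs.~(\ref{mw}), (\ref{main}) and (\ref{vac}) cannot be improved at any value of $D\eta$, the last two being approached with $\gamma_B=0$. Equation (\ref{cw}) is approached as $T\to\infty$.

We can now assess the enhancement predicted in Ref.~\cite{dh}. There the four-photon gain is about $2g_0^2\delta^2/\delta_3^2$ times the two-photon gain, where $g_0\simeq\Omega^2/\delta^2$ and $\delta_3$ is an intermediate two-photon detuning. For $\Gamma_0/2\pi=10$ MHz, $|\delta|/2\pi=1.7$ GHz and $|\delta_3|/2\pi=\gamma_B/2\pi=10$ kHz, this would double the gain at $g_0=4.2\times10^{-6}$, or $R=66$ s$^{-1}$. Equation (\ref{cw}), which includes spontaneous emission and forward fields of any frequency, rules this out.

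Equation (\ref{spectrum}) shows what happens instead. For $\omega_R\ll|\delta|$ and $g_0<1$, the strength of the Bragg line is
\begin{equation}
u_+^2\simeq\frac{\Omega^2}{4(\delta^2+\Omega^2)}=\frac{g_0}{4}\sum_{m=0}^\infty(-g_0)^m.\nonumber
\end{equation}
In the example above, the four-photon term weakens the line by four parts in $10^6$. No small denominator appears, because the supposed intermediate state $|g,0\rangle$ is the initial state itself. Returns to it build up the light shift, which is almost the same in $\varepsilon_{0+}$ and $\varepsilon_{1+}$ and nearly cancels in $\omega_+$.

A higher-order process can dominate when recoil is unresolved. For $\omega_R\to0$ the two terms labeled $+$ in Eq.~(\ref{spectrum}) cancel, and the only gain left is Mollow's line \cite{mollow}, of strength $s_0^2\simeq g_0^2/16$. It too obeys the limits above. By Eq.~(\ref{mw}), for instance, amplifying a uniform matter-wave seed by a factor of 150 requires $D\eta\geq25$, whichever process is used.

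Finally, the proof carries over to other geometries. With a transverse pump, let $q$ count the photons given to one end-fire mode. The opposite mode moves atoms along an independent momentum ladder and can be included in $H$, so each mode obeys our limits separately. Paraxial diffraction, lensing and radial atomic motion add only transverse divergences to Eq.~(\ref{balance}). Integrating over the cross section and using the Cauchy-Schwarz inequality restores Eqs.~(\ref{balance}) and (\ref{cs}), with $Dn/N$ replaced by $\sigma_0\hat n(x)$. Here $\sigma_0$ is the resonant cross section, and $\hat n(x)$ is the highest volume density reached in the plane $x$ during the pulse. Equations (\ref{main}) and (\ref{cw}) therefore hold in three dimensions with $D=\sigma_0\int\hat n\,dx$. Equation (\ref{vac}) has been established only for one transverse mode and in the linear stage.

In conclusion, we have found the exact maximum gain of a superradiant matter-wave amplifier as a function of $D\eta$, with every photon order and recoil order included. The maximum is that of the ideal two-photon amplifier, and ordinary far-detuned Bragg scattering approaches it. Multiphoton resonances, saturation, temporal shaping of the pump and storage of the scattered light can all change the dynamics, but none can raise the gain above this value.

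\end{document}
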